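\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Sourmelidis--Steuding Theorem\\ on Hurwitz Zeta-Functions with Algebraic Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the effective denseness theorem of Sourmelidis and Steuding for the Hurwitz zeta-function with algebraic irrational parameter and its derivatives. It consists of solving one linear system and computing one variance with respect to a product of Fej\'er kernels and Riesz factors. The argument applies on every line $1/2<\sigma\leq1$ and to parameters of any degree, and it improves the bounds for the size and the density of the approximating shifts.

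\smallskip\noindent MSC 2020: 11M35
\end{abstract}

\section{Introduction and Statement of the Main Results}

For $0<\alpha\leq1$ and $s=\sigma+it$, the series
$$\zeta(s;\alpha)=\sum_{n=0}^\infty(n+\alpha)^{-s}$$
converges when $\sigma>1$. Its meromorphic continuation, whose only pole lies at $s=1$, is the Hurwitz zeta-function.

Voronin \cite{Vor75} discovered that vertical shifts of $\zeta(s;1)$ approximate all zero-free analytic functions on small discs in the strip $1/2<\sigma<1$. Gonek \cite{Gon} and Bagchi \cite{Bag} extended this universality to rational and to transcendental $\alpha$. Gonek conjectured it for algebraic irrational $\alpha$ as well, where the obstacle is that the numbers $n+\alpha$ may satisfy multiplicative relations.

For such parameters, Sourmelidis and Steuding \cite{SS} proved an effective theorem on approximating a given vector by $\zeta(s;\alpha)$ and its derivatives, in a thin strip to the left of $\sigma=1$. They built on work of Good \cite{Good} and Voronin \cite{Vor88}. Later Mine \cite{Mine1,Mine2} obtained approximation theorems throughout $1/2<\sigma<1$ from probabilistic limit theorems. His results are not effective, and so they do not contain that of \cite{SS}. We know of no proof of the effective theorem other than the original one.

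The purpose of this note is to give a much shorter proof. We first fix the notation. The letters $N,R,Q_0,Q,M$ denote positive integers and $\mathrm{m}$ is Lebesgue measure. We write $d(\alpha)$ for the degree of the minimal polynomial of $\alpha$ over $\mathbb{Z}$, and $H(\alpha)$ for its height, that is, the largest modulus of a coefficient. Put
$$
\mathbf{E}(R,Q,\sigma):=\frac{R^{1-\sigma}}{2^{3+\sigma}(1-\sigma)}\left[\Big(\frac{Q}{R+1}\Big)^{\frac{1-\sigma}{4N^3}}-1\right]\quad(\sigma<1),
\qquad
\mathbf{E}(R,Q,1):=\frac{\log\frac{Q}{R+1}}{2^5N^3},
$$
and
$$
\mathbf{K}:=\big[\mathbf{H}(Q,M)(MQ+2)\big]^{d(\alpha)-1}\big[H(\alpha)(d(\alpha)+1)^{1/2}\big]^{MQ+1}.
$$
In \cite{SS}, the number $\mathbf{H}(Q,M)$ bounds the heights of certain non-zero integer polynomials. Here it may be any number $\geq1$.

Let $\mathcal{A}(Q,M)$ be the set of algebraic irrational $\alpha\in(0,1)$ such that
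\begin{equation}\label{rel}
\prod_{n=0}^{Q-1}(n+\alpha)^{m_n}\neq\frac{x+\alpha}{y+\alpha}
\end{equation}
for all non-zero $\underline{m}\in\mathbb{Z}^Q\cap[-M,M]^Q$ and all integers $x,y\in[Q,\exp(2Q^2)]$. Equality in \eqref{rel} would make $\alpha$ a root of $P_+-P_-$, where
\begin{equation}\label{P}
P_+(t):=(t+y)\prod_{m_n>0}(t+n)^{m_n},\qquad P_-(t):=(t+x)\prod_{m_n<0}(t+n)^{-m_n}.
\end{equation}
These polynomials are distinct, since exactly one of them vanishes at $-n$ when $m_n\ne0$. Hence $\mathcal{A}(Q,M)$ omits only finitely many algebraic irrationals of $(0,1)$, and none of degree greater than $MQ+1$. The set called $\mathcal{A}(Q,M)$ in \cite{SS} consists of the $\alpha$ of degree greater than $MQ+1$ and of those satisfying \eqref{rel} for all natural numbers $x,y\leq\exp(2Q^2)$, so it is contained in ours. (We require $x,y\geq Q$ because otherwise the two sides of \eqref{rel} can agree identically.) The following statement therefore includes \cite[Theorem 1]{SS}.

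\begin{theorem}[Sourmelidis--Steuding]\label{main}
Let $\sigma\in(1/2,1]$, $N\in\mathbb{N}$, $A\in(0,1]$ and $d\geq3$. One can compute positive numbers $c_0,c_1,c_2$ (depending on $\sigma$ and $N$), $c_3(N,A)$, $c_4$, $c_5(N,d)$ and $\nu(d,N)$ with the following property.

Suppose that $\varepsilon>0$, $\mathbf{a}=(a_0,\dots,a_N)\in\mathbb{C}^{N+1}$, $R\geq c_0\varepsilon^{4/(1-2\sigma)}$, $Q_0\geq c_1R$ and
\begin{equation}\label{hyp}
c_2\big(|a_k|+A^{-1/2}\big)\leq\mathbf{E}(R,Q_0,\sigma)\left(\frac{\log\frac{Q_0}{R+1}}{2N\log Q_0}\right)^{N}k!\,(N-k)!\,(\log Q_0)^k
\end{equation}
for $0\leq k\leq N$. Suppose further that $Q\geq c_3(Q_0+\varepsilon^{-8})$, $M\geq c_4\exp(2Q^2)$, $\alpha\in\mathcal{A}(Q,M)\cap[A,1]$, $d(\alpha)\leq d-1$ and, if $\sigma<1$,
\begin{equation}\label{degree}
d+\frac1{2d}\leq\frac{40}{267}\Big(\frac1{3(1-\sigma)}\Big)^{1/2}.
\end{equation}
Then, whenever
\begin{equation}\label{T}
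T\geq c_5\max\Big\{\big(\mathbf{K}\exp\big((M+2)\exp(Q^2)\big)\big)^{\frac{4d}{4(d-d(\alpha))-3}},\ \varepsilon^{-2\nu}\Big\},
\end{equation}
some $\tau\in[T,2T]$ satisfies
\begin{equation}\label{goal}
\max_{0\leq k\leq N}\big|\zeta^{(k)}(\sigma+i\tau;\alpha)-a_k\big|<\varepsilon.
\end{equation}
Furthermore, the set $\mathcal{M}_T(\alpha,\sigma)$ of $\tau\in[T,2T]$ for which this maximum is less than $\big(2\frac{Q^2+1}{Q^2-1}\big)^{1/2}\varepsilon$ satisfies
$$\liminf_{T\to\infty}\frac1T\,\mathrm{m}\big(\mathcal{M}_T(\alpha,\sigma)\big)\geq\frac12Q^{-2Q}\big(1-Q^{-2}\big).$$
\end{theorem}

Condition \eqref{degree} forces $\sigma>0.999$, and the strip shrinks as the degree grows. Our argument has no need of this condition. We deduce Theorem \ref{main} from the following stronger result, in which
$$\mathbf{B}:=\frac{Q^{1-\sigma}\log Q}{\big(3+(1-\sigma)\log Q\big)^{N+1}}.$$
Since $e^x\geq x^{N+1}/(N+1)!$ for $x\geq0$, we have
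\begin{equation}\label{Blarge}
\mathbf{B}\geq\frac{\log Q}{e^3(N+1)!}.
\end{equation}

\begin{theorem}\label{strong}
Let $\sigma_0\in(1/2,1]$, $N\in\mathbb{N}$ and $A\in(0,1]$. One can compute $c=c(N)>0$ and $C=C(\sigma_0,N,A)\geq1$ with the following property. Suppose that $\sigma_0\leq\sigma\leq1$, $Q\geq C$, $M\geq\exp(2Q^2)$, $\alpha\in\mathcal{A}(Q,M)\cap[A,1]$, and that $\mathbf{a}\in\mathbb{C}^{N+1}$ satisfies
\begin{equation}\label{size}
|a_k|\leq c\,\mathbf{B}\,(\log Q)^k,\qquad 0\leq k\leq N.
\end{equation}
Then, for every $T\geq\mathbf{K}M^3$,
$$\mathrm{m}\Big\{\tau\in[T,2T]:\max_{0\leq k\leq N}\big|\zeta^{(k)}(\sigma+i\tau;\alpha)-a_k\big|<Q^{(1-2\sigma)/4}\Big\}\geq e^{-Q}\,T.$$
\end{theorem}

The idea is as follows. We replace $(n+\alpha)^{-i\tau}$, for $n<Q$, by numbers $z_n$ in the unit disc so that the truncated series and its derivatives equal $\mathbf{a}$ exactly. We then write down a non-negative trigonometric polynomial with respect to which $z_n$ is the \emph{mean value} of the $n$th phase. The error of approximation becomes a variance. As the weight is smaller than $e^Q$, the terms with $n>\exp(Q^2)$ can be discarded by an unweighted estimate.

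Section 2 contains two lemmas of a standard kind, and Section 3 carries out the two steps just described. The theorems are deduced in Section 4. In Section 5 we compare the argument with earlier ones and record the sources of its ideas.

\section{Preliminaries}

In Sections 2 and 3 we assume $1/2<\sigma_0\leq\sigma\leq1$ and $A\leq\alpha\leq1$. Implied constants are computable and depend at most on $\sigma_0$, $N$ and $A$; a subscript $N$ indicates dependence on $N$ alone. We call $Q$ \emph{large} if it exceeds a suitable computable number depending only on $\sigma_0$, $N$ and $A$. We set
$$\rho:=2\sigma-1,\qquad q:=\lfloor Q^{2/3}\rfloor,\qquad X:=\exp(Q^2).$$
We work in $\mathbb{C}^{N+1}$ with the Euclidean norm and put, for integers $n\geq0$,
$$v(x):=\big(x^{-\sigma}(-\log x)^k\big)_{0\leq k\leq N},\qquad v_n:=v(n+\alpha),\qquad Z(\tau):=\big(\zeta^{(k)}(\sigma+i\tau;\alpha)\big)_{0\leq k\leq N}.$$
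Since $\rho\geq2\sigma_0-1>0$, we have
\begin{equation}\label{l2}
\sum_{n\geq0}\|v_n\|^2\ll1,\qquad\sum_{n\geq Y}\|v_n\|^2\ll Y^{-\rho}(\log Y)^{2N}\quad(Y\geq2).
\end{equation}
We shall also use the inequalities
\begin{equation}\label{triv}
\Big|\int_T^{2T}e^{i\mu\tau}\dd\tau\Big|\leq\frac2{|\mu|}\quad(\mu\in\mathbb{R}\setminus\{0\}),\qquad
\Big|\log\frac xy\Big|\geq\frac{|x-y|}{\max\{x,y\}}\quad(x,y>0).
\end{equation}

\begin{lemma}\label{tail}
For $T\geq X$,
$$\frac1T\int_T^{2T}\Big\|Z(\tau)-\sum_{0\leq n\leq X}(n+\alpha)^{-i\tau}v_n\Big\|^2\dd\tau\ll X^{-\rho/2}.$$
\end{lemma}

\begin{proof}
Let $U=\lfloor T\rfloor$ and let $\{x\}$ denote the fractional part. Euler's summation formula gives, for $\Re s>0$ and $s\ne1$ (see \cite[Theorem 12.21]{Apo}),
\begin{equation}\label{euler}
\zeta(s;\alpha)-\sum_{n=0}^{U}(n+\alpha)^{-s}=\frac{(U+\alpha)^{1-s}}{s-1}-sJ(s),\qquad J(s):=\int_U^\infty\frac{\{x\}\dd x}{(x+\alpha)^{s+1}}.
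\end{equation}
Let $0\leq k\leq N$. After the substitution $x+\alpha=e^y$, the function $\tau\mapsto J^{(k)}(\sigma+i\tau)$ is the Fourier transform of $\{e^y-\alpha\}(-y)^ke^{-\sigma y}$ restricted to $y\geq\log(U+\alpha)$. By Plancherel's theorem,
$$\int_{\mathbb{R}}|J^{(k)}(\sigma+i\tau)|^2\dd\tau\leq2\pi\int_{\log U}^\infty y^{2k}e^{-2\sigma y}\dd y\ll T^{-2\sigma}(\log T)^{2N}.$$
For $s=\sigma+i\tau$ with $T\leq\tau\leq2T$ we have $|s|\ll T$, and the $k$th derivative of $(U+\alpha)^{1-s}/(s-1)$ is $\ll T^{-\sigma}(\log T)^N$. Hence the $k$th derivative of the difference in \eqref{euler} has mean square $\ll T^{-\rho}(\log T)^{2N}$ on $[T,2T]$.

It remains to treat the terms with $X<n\leq T$, for which $\|v_n\|\ll T^{1-\sigma}(\log T)^N/n$. Expanding the square and using \eqref{triv} and \eqref{l2}, we see that the mean square of their sum is
\begin{align*}
&\ll\sum_{n>X}\|v_n\|^2+T^{-\rho}(\log T)^{2N}\sum_{1\leq m<n\leq T}\frac1{m(n-m)}\\
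&\ll X^{-\rho}(\log X)^{2N}+T^{-\rho}(\log T)^{2N+2}.
\end{align*}
As $T\geq X$, all these contributions are $\ll X^{-\rho/2}$.
\end{proof}

The next lemma is Liouville's argument. It is the only place where the arithmetic of $\alpha$ enters.

\begin{lemma}\label{liou}
Let $Q$ be large, $M\geq X^2$ and $\alpha\in\mathcal{A}(Q,M)$. Let $\underline{m}\in\mathbb{Z}^Q\cap[-q,q]^Q$ and let $x,y\in[Q,X]$ be integers. If $\underline{m}\neq\underline{0}$ or $x\neq y$, then
$$\Big|\sum_{n=0}^{Q-1}m_n\log(n+\alpha)+\log\frac{y+\alpha}{x+\alpha}\Big|\geq\frac1{\mathbf{K}M}.$$
\end{lemma}

\begin{proof}
The polynomials $P_\pm$ in \eqref{P} have non-negative integer coefficients and degree at most $r:=MQ+1$. For large $Q$,
$$P_+(1)+P_-(1)\leq2(X+1)Q^{qQ}\leq X^2\leq M.$$
Thus $P:=P_+-P_-$ satisfies $|P(z)|\leq M\max\{1,|z|\}^r$ on $\mathbb{C}$. Moreover $P(\alpha)\neq0$, by \eqref{rel} if $\underline{m}\neq\underline{0}$ and because $P=y-x$ otherwise.

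Let the minimal polynomial of $\alpha$ have leading coefficient $g>0$ and roots $\alpha=\alpha_1,\dots,\alpha_D$, where $D=d(\alpha)$. Its resultant with $P$ is a non-zero integer, so
$$1\leq g^r\prod_{j=1}^D|P(\alpha_j)|\leq|P(\alpha)|\,M^{D-1}\Big(g\prod_{j=1}^D\max\{1,|\alpha_j|\}\Big)^r.$$
The expression in parentheses is the Mahler measure of the minimal polynomial. By Landau's inequality it is at most $H(\alpha)(D+1)^{1/2}$ (see \cite[Appendix A]{Bug}). Hence $|P(\alpha)|\geq1/\mathbf{K}$. Since $0<P_\pm(\alpha)\leq M$, it follows from \eqref{triv} that $|\log(P_+(\alpha)/P_-(\alpha))|\geq1/(\mathbf{K}M)$.
\end{proof}

\section{Two Auxiliary Theorems}

We call complex numbers $z_0,\dots,z_{Q-1}$ \emph{admissible} if
$$z_n=(-1)^n\Big(1-\frac1q\Big)\quad(0\leq n<q),\qquad|z_n|\leq\frac12\quad(q\leq n<Q).$$

\begin{theorem}\label{linear}
There is a computable $c=c(N)>0$ such that, for large $Q$, every $\mathbf{a}$ satisfying \eqref{size} can be written as $\mathbf{a}=\sum_{n<Q}z_nv_n$ with admissible $z_n$.
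\end{theorem}

\begin{proof}
The value of $c$ will be fixed at the end, in terms of $N$ alone. Put
$$\lambda:=\log Q,\qquad\kappa:=3+(1-\sigma)\lambda,\qquad\ell:=\lambda/\kappa,\qquad Y:=Qe^{-\ell}.$$
For $\lambda\geq6$ we have $1\leq\ell\leq\lambda/3$ and $(1-\sigma)\ell\leq1$. In particular, $Y\geq Q^{2/3}$ and $Y^{\sigma-1}\leq eQ^{\sigma-1}$.

The $z_n$ with $n<q$ are prescribed. Pairing consecutive terms gives
$$\Big\|\sum_{n<q}z_nv_n\Big\|\leq\sup_{x\geq A}\|v(x)\|+\int_A^\infty\|v'(x)\|\dd x\ll1.$$
By \eqref{Blarge} and \eqref{size}, the vector $\mathbf{b}:=\mathbf{a}-\sum_{n<q}z_nv_n$ therefore satisfies $|b_k|\leq2c\mathbf{B}\lambda^k$ for large $Q$. We shall represent $\mathbf{b}$ using only the indices in
$$I:=\{n\in\mathbb{Z}:Y<n+\alpha\leq Q\}\subseteq[q,Q-1],$$
and we take the remaining $z_n$ to be zero.

Let $u(x):=(\lambda-\log x)/\ell$ and $u_n:=u(n+\alpha)$, so that $0\leq u_n\leq1$ for $n\in I$. For an integer $j\geq0$, the function $u(x)^j/(\ell x)$ decreases on $[Y,Q]$, takes values in $[0,1/Y]$ there, and has integral $1/(j+1)$. Comparing sum and integral, we get
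$$G_{hj}:=\sum_{n\in I}\frac{u_n^{h+j}}{\ell(n+\alpha)}=\frac1{h+j+1}+O_N\big(Q^{-2/3}\big),\qquad0\leq h,j\leq N.$$
The Hilbert matrix $\big(1/(h+j+1)\big)$ is invertible, being the Gram matrix of $1,u,\dots,u^N$ in $L^2[0,1]$. So for large $Q$ the matrix $G=(G_{hj})$ has an inverse with entries $O_N(1)$.

By the binomial theorem, an invertible triangular transformation turns the system $\sum_{n\in I}z_nv_n=\mathbf{b}$ into
$$\sum_{n\in I}\frac{z_nu_n^j}{(n+\alpha)^\sigma}=\beta_j:=\ell^{-j}\sum_{k=0}^j\binom jk\lambda^{j-k}b_k,\qquad0\leq j\leq N,$$
and here $|\beta_j|\leq2c\mathbf{B}(2\kappa)^N$. With $p:=G^{-1}\beta$, a solution is
$$z_n:=\frac{(n+\alpha)^{\sigma-1}}{\ell}\sum_{h=0}^Np_hu_n^h,\qquad n\in I.$$
It satisfies
$$|z_n|\ll_N Q^{\sigma-1}\ell^{-1}\cdot c\,\mathbf{B}\kappa^N=c.$$
Thus $|z_n|\leq1/2$ if $c=c(N)$ is small enough.
\end{proof}

\begin{theorem}\label{weight}
Let $Q$ be large, $M\geq X^2$, $\alpha\in\mathcal{A}(Q,M)$ and $T\geq\mathbf{K}M^3$. If $z_0,\dots,z_{Q-1}$ are admissible, then
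$$\mathrm{m}\Big\{\tau\in[T,2T]:\Big\|Z(\tau)-\sum_{n<Q}z_nv_n\Big\|<Q^{-\rho/4}\Big\}\geq e^{-Q}\,T.$$
\end{theorem}

\begin{proof}
Put $\eta:=Q^{-\rho/4}/3$, and $z_n:=0$ for $n\geq Q$. Let $\omega=(\omega_n)_{0\leq n\leq X}$ range over the torus $|\omega_n|=1$, with Haar probability measure $\mathrm{d}\omega$. Define
$$W(\omega):=\prod_{0\leq n<q}\frac1q\Big|\sum_{j=0}^{q-1}(-1)^{nj}\omega_n^j\Big|^2\prod_{q\leq n<Q}\big(1+\overline{z_n}\,\omega_n+z_n\overline{\omega_n}\big)$$
and
$$S_1(\omega):=\sum_{0\leq n<Q}(\omega_n-z_n)v_n,\qquad S_2(\omega):=\sum_{Q\leq n\leq X}\omega_nv_n.$$
For $n<q$, the $n$th factor of $W$ equals $\sum_{|j|<q}(1-|j|/q)(-1)^{nj}\omega_n^j$. Thus, for every $n<Q$, the $n$th factor is non-negative, has constant term $1$, and contains $\omega_n^{-1}$ with coefficient $z_n$. It follows that $W\dd\omega$ is a probability measure under which the $\omega_n$ are independent, with mean $z_n$ and variance $1-|z_n|^2$. This variance is at most $2/q$ for $n<q$, so \eqref{l2} yields
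$$\int\big(\|S_1\|^2+\|S_2\|^2\big)W\dd\omega=\sum_{0\leq n\leq X}\big(1-|z_n|^2\big)\|v_n\|^2\ll\frac1q+\frac{(\log q)^{2N}}{q^{\rho}}\ll\frac{(\log Q)^{2N}}{Q^{2\rho/3}}.$$
For large $Q$ the integral is at most $\eta^2/4$. Hence the real trigonometric polynomial
$$F:=W\cdot\Big(1-\frac{\|S_1\|^2+\|S_2\|^2}{\eta^2}\Big)$$
has constant term at least $3/4$.

We now average $F$ along the curve $\omega(\tau):=\big((n+\alpha)^{-i\tau}\big)_n$. Every monomial of $F$ has the form
$$\omega_y\overline{\omega_x}\prod_{n<Q}\omega_n^{m_n},\qquad|m_n|\leq q,\quad Q\leq x,y\leq X,$$
where $x=y$ is allowed. By Lemma \ref{liou}, each non-constant monomial becomes $e^{i\mu\tau}$ with $|\mu|\geq1/(\mathbf{K}M)$. The sum of the moduli of the coefficients of $W$ is at most $q^q2^Q$, which is at most $e^Q/4$ for large $Q$. For each of $\|S_1\|^2$ and $\|S_2\|^2$, the corresponding sum is at most $\big(2\sum_{n\leq X}\|v_n\|\big)^2\ll X$, by \eqref{l2} and the Cauchy--Schwarz inequality. For $F$ it is therefore $\ll e^QQ^{1/2}X$, and so at most $X^2\leq M$ for large $Q$. Now \eqref{triv} gives
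\begin{equation}\label{mean}
\frac1T\int_T^{2T}F(\omega(\tau))\dd\tau\geq\frac34-\frac{2X^2\,\mathbf{K}M}{T}\geq\frac34-\frac2M\geq\frac12.
\end{equation}
Since $F\leq W\leq e^Q/4$, we have $F(\omega(\tau))>0$ on a subset of $[T,2T]$ of measure at least $2e^{-Q}T$. On this subset $\|S_1(\omega(\tau))\|<\eta$ and $\|S_2(\omega(\tau))\|<\eta$.

Finally,
$$Z(\tau)-\sum_{n<Q}z_nv_n=S_1(\omega(\tau))+S_2(\omega(\tau))+S_3(\tau),$$
where $S_3$ is the difference estimated in Lemma \ref{tail}. By that lemma and Chebyshev's inequality,
$$\mathrm{m}\{\tau\in[T,2T]:\|S_3(\tau)\|\geq\eta\}\ll Q^{1/2}\exp(-\rho Q^2/2)\,T.$$
For large $Q$ this measure is at most $e^{-Q}T$. Removing these $\tau$ leaves a set of measure at least $e^{-Q}T$ on which all three terms have norm less than $\eta$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{strong}}

\begin{proof}[Proof of Theorem \ref{strong}]
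Write $\mathbf{a}=\sum_{n<Q}z_nv_n$ by Theorem \ref{linear}, and apply Theorem \ref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{degree} cannot hold for $\sigma<3/4$, so we may use Theorem \ref{strong} with $\sigma_0=3/4$. With its constants $c$ and $C$, take
$$c_0=c_4=c_5=\nu=1,\qquad c_1=3,\qquad c_2=\frac1c\,\max_{w\geq0}\,(3+w)^{N+1}e^{-w/2},\qquad c_3=C(3/4,N,A).$$
Then $Q\geq C$ and $Q\geq Q_0\geq3R>R+1$. Since $Q\geq R\geq\varepsilon^{4/(1-2\sigma)}$, we have $Q^{(1-2\sigma)/4}\leq\varepsilon$. The exponent $4d/(4(d-d(\alpha))-3)$ exceeds $1$, so \eqref{T} implies $T\geq\mathbf{K}e^{3M}\geq\mathbf{K}M^3$.

It remains to check \eqref{size}. The right-hand side of \eqref{hyp} increases with $Q_0$ in the range $Q_0>R+1$, so \eqref{hyp} holds with $Q$ in place of $Q_0$. Put $\lambda=\log Q$, $L=\log\frac Q{R+1}\in(0,\lambda)$ and $w=(1-\sigma)L$. Then
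$$\mathbf{E}(R,Q,\sigma)\leq R^{1-\sigma}Le^{w/2}\leq Q^{1-\sigma}Le^{-w/2}.$$
The first inequality is clear for $\sigma=1$, and it follows from $e^x-1\leq xe^x$ for $\sigma<1$. As $k!(N-k)!\leq(2N)^N$, we obtain
$$c_2|a_k|\leq Q^{1-\sigma}Le^{-w/2}\Big(\frac L\lambda\Big)^N\lambda^k=\mathbf{B}\lambda^k\Big(\frac{3L}\lambda+w\Big)^{N+1}e^{-w/2}\leq c_2\,c\,\mathbf{B}\lambda^k.$$

Theorem \ref{strong} now shows that, for every $T$ satisfying \eqref{T}, the solutions $\tau\in[T,2T]$ of \eqref{goal} form a set of measure at least $e^{-Q}T$. This set is non-empty and lies in $\mathcal{M}_T(\alpha,\sigma)$. Since $e^{-Q}\geq Q^{-2Q}$, both assertions follow.
\end{proof}

\section{Concluding Remarks}

We first record what is borrowed. The general plan, which is to solve a finite problem and then locate $\tau$ by a weighted mean, is that of \cite{SS} and goes back to Good \cite{Good} and Voronin \cite{Vor88}. From \cite{SS} we also take the alternating signs on the first terms, the condition \eqref{rel} and the use of a Liouville inequality. Cutting the tail a second time and estimating the far part without the weight has a counterpart in Mine's treatment of his random model \cite{Mine1}. Products of Fej\'er kernels were used by Bohr and Jessen \cite{BJ} to prove Kronecker's theorem, and the second product in $W$ is a Riesz product \cite{Rie}. Prescribing the means of independent variables and adding their variances is the familiar method of randomized rounding. The proofs of Lemmas \ref{tail} and \ref{liou} use only classical devices.

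The simplification over \cite{SS} comes from three changes.
\begin{enumerate}
\item The finite problem is solved by a formula involving the inverse of a perturbed Hilbert matrix. This replaces the separation theorem for convex sets, Lagrange interpolation and Markov's polynomial inequality, and it treats $\sigma<1$ and $\sigma=1$ together.
\item The numbers $z_n$ are built into the weight as mean values. They need not be moved to the unit circle, so the rounding lemma in Hilbert space disappears. The weight is a polynomial, so there is no Fourier series to truncate. The single inequality \eqref{mean} leads to both existence and density.
\item The weight is applied only to the terms with $n\leq X$, where $X$ does not depend on $T$. In \cite{SS} it is applied to a Dirichlet polynomial of length about $T^{1/d}$, which must be this short to offset the loss in Liouville's inequality. To approximate $\zeta(s;\alpha)$ by such a polynomial, that paper uses Perron's formula and Ford's bound \cite{Ford} of Vinogradov--Korobov type. This is the origin of \eqref{degree}, and neither tool is needed here.
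\end{enumerate}
Taking $\sigma_0=\min\{\sigma,3/4\}$ in Section 4 shows that Theorem \ref{main} remains true with \eqref{degree} deleted, provided that $c_3$ may depend on $\sigma$ when $\sigma<3/4$. By \eqref{Blarge}, every fixed $\mathbf{a}$ satisfies \eqref{size} once $Q$ is sufficiently large. Thus Theorem \ref{strong} also gives an effective form of Mine's denseness theorem \cite[Theorem 1.5]{Mine2}.

The method is not confined to algebraic parameters. If $\alpha\in[A,1]$ and the finitely many linear forms in Lemma \ref{liou} have modulus at least $\delta\in(0,1]$, then the proof of Theorem \ref{weight} works for all $T\geq8X^2/\delta$. Such a $\delta$ exists for every transcendental $\alpha$. Hence the lower density $e^{-Q}$ holds for these parameters too, without the transcendence measure discussed at the end of \cite{SS}.

As in \cite{SS,Mine1,Mine2}, the finite set of excluded algebraic parameters depends on the target and on the accuracy. The results above therefore do not establish denseness for any one fixed algebraic irrational $\alpha$.

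\end{document}
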